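\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{cor}[tm]{Corollary}

\newcommand\rat{\mathbb{Q}}
\newcommand\comp{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\IH{I\!H}
\newcommand\pH[1]{{}^p\!H^{#1}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Prim{\operatorname{Prim}}
\newcommand\pf{\noindent{\em Proof. }}
\newcommand\fine{\hspace*{\fill}$\Box$\medskip}

\title{A commutator proof that Deligne's splitting\\ is Hodge-theoretic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a projective map of compact complex varieties and a relatively ample line
bundle, Deligne's choice of splitting in the Decomposition Theorem induces
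isomorphisms of pure Hodge structures. We give a short proof of this theorem of
de Cataldo and Migliorini. It rests on the observation that the operator acting by
$p-q$ on classes of type $(p,q)$ normalizes the endomorphisms of the direct image
complex. The Hodge structure on intersection cohomology and its compatibility with
the perverse filtration are proved along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a projective map $f:X\to Y$ between compact complex algebraic varieties.
By the Decomposition Theorem, $Rf_*IC_X$ is isomorphic to the sum of its shifted
perverse cohomology complexes. Every such isomorphism identifies the intersection
cohomology group $\IH^l(X)$ with the sum of the graded pieces $\IH^l_k(X)$ of the
perverse filtration. In general, this identification does not respect the Hodge
decomposition; see \S\ref{example}.

An $f$-ample line bundle $\eta$ singles out one isomorphism $g_\eta$, constructed
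by Deligne \cite{deligne}. The main result of de Cataldo and Migliorini in
\cite{aspects}, their Theorem 2.8.1, is the last of the following assertions. The
first two are needed in order to state it.
\begin{itemize}
\item[(A)] $\IH^l(X)$ has a canonical pure Hodge structure of weight $l$.
\item[(B)] The perverse filtration is a filtration by Hodge substructures.
\item[(C)] $g_\eta:\bigoplus_k\IH^l_k(X)\to\IH^l(X)$ is an isomorphism of Hodge
structures.
\end{itemize}

In this paper we prove all three by computing commutators with the operator
$\theta$ that acts by $p-q$ on classes of type $(p,q)$. If $h:Z\to Y$ is a map from
a projective manifold, then $\theta$ normalizes the algebra of operators on $H(Z)$
induced by endomorphisms of $Rh_*\rat_Z$ (Proposition \ref{corr}). By a one-line
identity, $\theta$ then preserves the cohomology of every direct summand with no
nonzero map to its complement (Lemma \ref{idem}). This gives (A) and (B)
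(Proposition \ref{hodge}). Finally, the commutator of $\theta$ and $g_\eta$ vanishes,
since its leading term on a primitive class would violate the Relative Hard
Lefschetz Theorem. This gives (C) (Theorem \ref{main}).

Let us compare this with earlier work. For projective varieties, (A) and (B) are
proved in \cite{htam}. There the Hard Lefschetz Theorem for perverse cohomology
groups identifies the perverse filtration with a monodromy weight filtration, and a
further Purity Theorem separates the supports. For quasi projective varieties,
\cite{pf,pf2} describe the filtration by flags of general linear sections. Amini, Huh
and Larson \cite{ahl} approach the projective case through the Hodge--Riemann
relations for Lefschetz modules. Saito's mixed Hodge modules \cite{saito}, combined
with \cite{deligne}, yield all three assertions for the Hodge structures of that
theory.

Granting (A) and (B), the proof of (C) in \cite{aspects} describes the images of the
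primitive spaces by a recursively defined chain of kernels. The simplest proof we
know of, and the closest to ours, is de Cataldo's \cite{split}. It also starts from
(A) and (B). It builds an auxiliary splitting by induction, and then repeats
Deligne's recursive construction among filtered mixed Hodge structures; it treats
four other splittings as well. Here these steps are replaced by the few lines of
\S\ref{deligneishodge}, and (A) and (B) are proved rather than quoted. The argument
uses no induction, polarization, hyperplane section or ample line bundle on $Y$. In
particular, it applies directly to compact varieties that are not projective.

The ingredients are not new. The description of the endomorphisms of $Rh_*\rat_Z$ as
correspondences on $Z\times_YZ$ is standard (\cite[\S8.6]{cg}, \cite{ch}), and is used
in \cite{motive} to construct projectors for semismall maps. Lemma \ref{idem}(b) is a
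form of the familiar fact that derivations preserve idempotent ideals. The leading
term argument is the uniqueness half of Deligne's lemma \cite[\S2]{deligne}; see also
\cite[Lemma 2.4.1]{split}. What we have not found in the literature is the deduction of
(A) and (B) from the first two ingredients.

\subsection{Notation and preliminaries}

Varieties are complex, separated and irreducible. We use the following notation.

\smallskip
-- $f:X\to Y$: a projective map of compact varieties; $n=\dim X$; $f_\bullet=Rf_*$.

-- $\eta$: an $f$-ample line bundle, its first Chern class, and the cup product with it.

-- $D_Y$: the bounded constructible derived category of sheaves of $\rat$-vector
spaces; ${}^p\tau$ and $\pH{k}$: truncation and cohomology for the middle perversity.

-- $IC_X$: the intersection complex, equal to $\rat_X[n]$ if $X$ is smooth;
$K:=f_\bullet IC_X$.

-- $\HH(G):=\bigoplus_l\HH^l(Y,G)\otimes\comp$, for $G$ in $D_Y$. Likewise, $H(Z)$ and
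$\IH(X)=\HH(K)$ have complex coefficients and come with their rational structures.
The degree $l$ part of $\HH(K)$ is $\IH^{n+l}(X)$.

-- PHS, SHS: rational pure Hodge structure, Hodge substructure.

\smallskip
The {\em Hodge operator} $\theta$ of a PHS, or of a graded sum of PHS, is multiplication
by $p-q$ on the $(p,q)$-part. In a fixed weight, its eigenspaces are the Hodge
components. Hence a rational subspace of a PHS is a SHS if and only if its
complexification is $\theta$-stable, and a rational linear map between PHS of the same
weight is a map of PHS if and only if it commutes with $\theta$.

Besides the formalism of sheaves, resolution of singularities and the Hodge
decomposition of projective manifolds, we use two theorems. The first is needed to
define $g_\eta$. Its proof in \cite[6.2.5, 6.2.10]{bbd} is arithmetic and does not depend
on (A) or (B); the statement with rational coefficients follows from the one given
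there with complex coefficients.

\begin{tm}\label{dt}
{\bf (Decomposition and Relative Hard Lefschetz Theorems)}
There is an isomorphism $K\simeq\bigoplus_k\pH{k}(K)[-k]$, and each $\pH{k}(K)$ is
semisimple. If $e:\pH{k}(K)\to\pH{k+2}(K)$ is induced by $\eta:K\to K[2]$, then
$e^s:\pH{-s}(K)\to\pH{s}(K)$ is an isomorphism for every $s\geq0$.
\end{tm}

The second is a special case of the functoriality of Deligne's mixed Hodge structure
on ordinary cohomology \cite[8.2.2]{ho3}.

\begin{tm}\label{kernel}
If $W$ is a closed algebraic subset of a projective manifold $T$, then the kernel of
the restriction $H^l(T)\to H^l(W)$ is a SHS.
\end{tm}

Recall also that, for perverse sheaves $P$ and $Q$,
\begin{equation}\label{vanish}
\Hom(P[-a],Q[-b])=0
\end{equation}
if $a<b$, or if $a=b$ and $P,Q$ have no simple constituent in common.

\subsection{Review of \cite{deligne}}

We recall the definition of $g_\eta$, which involves no Hodge theory. For $i\geq0$, let
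$P^{-i}$ be the kernel of $e^{i+1}$ on $\pH{-i}(K)$. Theorem \ref{dt} gives the Lefschetz
decomposition
\[
\pH{k}(K)=\bigoplus_{0\leq j\leq i,\ 2j-i=k}e^jP^{-i}.
\]
By \cite[\S2]{deligne}, there is a unique morphism $f_i:P^{-i}[i]\to K$ which induces
the inclusion on $\pH{-i}$ and for which the composition
\[
P^{-i}[i]\xrightarrow{\ f_i\ }K\xrightarrow{\ \eta^s\ }K[2s]\longrightarrow
({}^p\tau_{\geq s}K)[2s]
\]
vanishes for all $s>i$. The isomorphism $g_\eta:\bigoplus_k\pH{k}(K)[-k]\to K$ is defined
by $g_\eta\circ e^j=\eta^j\circ f_i$ on $P^{-i}$, for $0\leq j\leq i$.

Let us read this in cohomology. Put $V:=\IH(X)$. The perverse filtration is the finite
filtration
\[
V_{\leq k}:=\operatorname{Im}\{\HH({}^p\tau_{\leq k}K)\to V\}
=\Ker\{V\to\HH({}^p\tau_{\geq k+1}K)\}.
\]
As $K$ splits, $V_k:=V_{\leq k}/V_{\leq k-1}$ equals $\HH(\pH{k}(K)[-k])$. We write
$\IH^l_k(X)$ for the part of $V_k$ coming from $\IH^l(X)$. The operator $\eta$ sends
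$V_{\leq k}$ to $V_{\leq k+2}$ and induces $e:V_k\to V_{k+2}$. By Theorem \ref{dt},
\begin{equation}\label{hl}
e^s:V_{-s}\simeq V_s\qquad(s\geq0).
\end{equation}
Applying the additive functor $\HH$ to the Lefschetz decomposition, we get
\[
\Prim_i:=\HH(P^{-i}[i])=\Ker\{e^{i+1}:V_{-i}\to V_{i+2}\},\qquad
\bigoplus_kV_k=\bigoplus_{0\leq j\leq i}e^j\Prim_i.
\]
For $a\in\Prim_i$, the definition of $g_\eta$ gives:
\begin{align}
&g_\eta(a)\in V_{\leq-i},\text{ and its class in $V_{-i}$ is $a$};\label{g1}\\
&\eta^sg_\eta(a)\in V_{\leq s-1}\quad\text{for all }s>i;\label{g2}\\
&g_\eta(e^ja)=\eta^jg_\eta(a)\quad\text{for }0\leq j\leq i.\label{g3}
\end{align}

\section{Formalism for the Hodge operator}

\subsection{Operators adapted to a complex}

For $G$ in $D_Y$, let $A(G)\subseteq\End_\comp(\HH(G))$ be the $\comp$-span of the operators
induced by the morphisms $G\to G$. It is a subalgebra. We say that a linear operator
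$\theta$ on $\HH(G)$ is {\em adapted to $G$} if
\[
[\theta,u]:=\theta u-u\theta\in A(G)\qquad\text{for all }u\in A(G).
\]

\begin{lm}\label{idem}
Let $\theta$ be adapted to $G=M\oplus N$, and let $\epsilon\in A(G)$ be the corresponding
projector onto $\HH(M)$.

{\rm(a)} The operator $\epsilon\theta\epsilon$ on $\HH(M)$ is adapted to $M$.

{\rm(b)} If $\Hom(M,N)=0$, then $\HH(M)$ is $\theta$-stable.
\end{lm}
\pf (a) We have $A(M)=\epsilon A(G)\epsilon$. If $u\in A(M)$, then $u=\epsilon u=u\epsilon$,
so $[\epsilon\theta\epsilon,u]=\epsilon[\theta,u]\epsilon\in A(M)$.

(b) The hypothesis gives $(1-\epsilon)A(G)\epsilon=0$. Since $[\theta,\epsilon]\in A(G)$,
we get $(1-\epsilon)\theta\epsilon=(1-\epsilon)[\theta,\epsilon]\epsilon=0$.
\fine

\subsection{The Hodge operator is adapted to direct images}

\begin{pr}\label{corr}
Let $h:Z\to Y$ be a map from a projective manifold of dimension $n$ to a compact
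variety. The Hodge operator of $H(Z)$ is adapted to $h_\bullet\rat_Z[n]$.
\end{pr}
\pf The shift is immaterial, so we work with $R:=h_\bullet\rat_Z$. By the K\"unneth
formula and Poincar\'e duality, the rule
\[
\lambda_u(\alpha\times\beta)=\int_Zu(\alpha)\cup\beta
\]
identifies the degree-preserving operators $u$ on $H(Z)$ with the linear forms
$\lambda_u$ on $H^{2n}(Z\times Z)$. Let $W:=Z\times_YZ$ and let
$r:H^{2n}(Z\times Z)\to H^{2n}(W)$ be the restriction. We claim that
\begin{equation}\label{support}
u\in A(R)\quad\Longleftrightarrow\quad\lambda_u\text{ vanishes on }\Ker r.
\end{equation}

Let $\omega_Y$ be the dualizing complex, and let $\mu:R\otimes R\to R\to\omega_Y[-2n]$ be
the product followed by the trace of $h$. In cohomology, $\mu$ gives the Poincar\'e
pairing of $Z$. By Verdier duality for the proper map $h$ \cite[\S3.1]{ks}, $\mu$
identifies $R$ with $R\mathcal{H}om(R,\omega_Y[-2n])$. We obtain isomorphisms
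\[
\End(R)\simeq\Hom(R\otimes R,\omega_Y[-2n])\simeq
\HH^{2n}(Y,R\otimes R)^\vee\simeq H^{2n}(W,\rat)^\vee.
\]
The first is $u\mapsto\mu\circ(u\otimes1)$. The second is Verdier duality on the compact
space $Y$. The third holds because the product of the two pull-backs identifies
$R\otimes R$ with the direct image of $\rat_W$; on the stalk at $y$ this is the K\"unneth
formula for $h^{-1}(y)\times h^{-1}(y)$. Under this identification the class
$\alpha\otimes\beta$ becomes $r(\alpha\times\beta)$, and $\mu\circ(u\otimes1)$ takes on it
the value $\int_Zu(\alpha)\cup\beta$. Hence the forms $\lambda_u$ with $u\in A(R)$ are
exactly those that factor through $r$. This proves (\ref{support}).

Hodge types add under products and $\int_Z$ sees only the type $(n,n)$. Therefore
$\theta(\alpha\times\beta)=\theta\alpha\times\beta+\alpha\times\theta\beta$ and
$\int_Z\theta\alpha\cup\beta=-\int_Z\alpha\cup\theta\beta$, so that
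\[
\lambda_{[\theta,u]}=-\lambda_u\circ\theta.
\]
By Theorem \ref{kernel}, $\Ker r$ is $\theta$-stable. If $\lambda_u$ vanishes on it, then so
does $\lambda_{[\theta,u]}$.
\fine

\subsection{The Hodge structure on $\IH(X)$ and the perverse filtration}

By Chow's Lemma and resolution of singularities, there is a birational morphism
$\pi:Z\to X$ with $Z$ a projective manifold. By Theorem \ref{dt} applied to $\pi$, the
complex $\pi_\bullet\rat_Z[n]$ is a sum of shifts $S[-k]$ of simple perverse sheaves $S$.
Since $\pi$ is birational, exactly one summand has support $X$, and it is $IC_X$. Write
\begin{equation}\label{bic}
\pi_\bullet\rat_Z[n]=B\oplus IC_X\oplus C,
\end{equation}
where $B$ collects the summands with $k<0$ and $C$ the remaining ones. Then
\[
\HH(B)\subseteq\HH(B\oplus IC_X)\subseteq H(Z),\qquad
\IH(X)=\HH(B\oplus IC_X)/\HH(B).
\]

\begin{pr}\label{hodge}
{\rm(a)} In each degree, $\HH(B)$ and $\HH(B\oplus IC_X)$ are SHS of $H(Z)$. Thus
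$\IH^l(X)$ inherits a PHS of weight $l$. Let $\theta_X$ be the Hodge operator of $\IH(X)$.

{\rm(b)} $\theta_X$ commutes with the cup product by the first Chern class of any line
bundle on $X$.

{\rm(c)} $\theta_X$ is adapted to $K$ and preserves every $V_{\leq k}$. Thus the perverse
filtration is by SHS, and $\IH^l_k(X)$ inherits a PHS of weight $l$.
\end{pr}
\pf (a) By (\ref{vanish}), $\Hom(B,IC_X\oplus C)=0$ and $\Hom(B\oplus IC_X,C)=0$. Apply
Proposition \ref{corr} to $\pi$, and then Lemma \ref{idem}(b). Note that
$\theta_X=\epsilon\theta\epsilon$, where $\theta$ is the Hodge operator of $H(Z)$ and
$\epsilon$ is the projector onto $\HH(IC_X)$ given by (\ref{bic}).

(b) Such a class $c$ acts on every complex on $X$ by tensor product with
$c:\rat_X\to\rat_X[2]$, so its action commutes with $\epsilon$. On $H(Z)$ this action is
the cup product with $\pi^*c$. This class has type $(1,1)$, so the action also commutes
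with $\theta$.

(c) By Proposition \ref{corr} applied to $f\pi$, the operator $\theta$ is adapted to
$f_\bullet B\oplus K\oplus f_\bullet C$. By Lemma \ref{idem}(a), $\theta_X$ is adapted to $K$.
By Theorem \ref{dt}, $K\simeq{}^p\tau_{\leq k}K\oplus{}^p\tau_{\geq k+1}K$, and by
(\ref{vanish}) there is no nonzero map from the first summand to the second. Apply
Lemma \ref{idem}(b).
\fine

\begin{rmk}
{\rm This is the PHS used in \cite[Theorem 2.2.3(a)]{htam} and in \cite{aspects}: the one
for which $\IH(X)$ is a SHS of the $0$-th graded piece of the perverse filtration of
$\pi$. It does not depend on the choices made. Indeed, any two resolutions are dominated
by a third, so it suffices to consider a birational morphism $\sigma:Z'\to Z$ of
projective manifolds, with a decomposition $B'\oplus IC_X\oplus C'$ for $\pi\sigma$. The
map of PHS $\sigma^*$ comes from a morphism
$\pi_\bullet\rat_Z[n]\to(\pi\sigma)_\bullet\rat_{Z'}[n]$. By (\ref{vanish}), this morphism
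sends $B$ to $B'$ and $B\oplus IC_X$ to $B'\oplus IC_X$. Its component $IC_X\to IC_X$ is a
nonzero scalar, as one sees on a dense open set. So the two PHS on $\IH^l(X)$ coincide.}
\end{rmk}

\subsection{The isomorphism $g_\eta$ commutes with the Hodge operator}
\label{deligneishodge}

\begin{tm}\label{main}
Let $f:X\to Y$ be a projective map of compact varieties and let $\eta$ be $f$-ample. For
every $l$, the map
\[
g_\eta:\bigoplus_k\IH^l_k(X)\longrightarrow\IH^l(X)
\]
is an isomorphism of PHS of weight $l$.
\end{tm}
\pf Write $\theta$ for the Hodge operators of $V$ and of the $V_k$. The map $g_\eta$ is a
rational isomorphism, so we must show that it commutes with $\theta$. By Proposition
\ref{hodge}, $\theta$ preserves the perverse filtration and commutes with $\eta$. Hence it
commutes with $e$ and preserves $\Prim_i$.

Let $a\in\Prim_i$ and put $w:=\theta g_\eta(a)-g_\eta(\theta a)$. By (\ref{g1}) and
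(\ref{g2}), applied to $a$ and to $\theta a$,
\[
w\in V_{\leq-i-1},\qquad\eta^sw\in V_{\leq s-1}\quad\text{for all }s>i.
\]
Suppose that $w\neq0$, and let $s$ be the largest integer with $w\in V_{\leq-s}$. Then
$s>i$, so the nonzero class of $w$ in $V_{-s}$ is killed by $e^s:V_{-s}\to V_s$. This
contradicts (\ref{hl}). Thus $w=0$. For $0\leq j\leq i$, (\ref{g3}) now gives
\[
\theta g_\eta(e^ja)=\eta^j\theta g_\eta(a)=\eta^jg_\eta(\theta a)=g_\eta(\theta e^ja),
\]
and the classes $e^ja$ span $\bigoplus_kV_k$.
\fine

\subsection{An example: the product of two curves}\label{example}

Let $Y$ and $F$ be smooth projective curves of positive genus, and let
$f:X=Y\times F\to Y$ be the projection. Then
\[
K\simeq\rat_Y[2]\oplus(H^1(F,\rat)\otimes\rat_Y)[1]\oplus\rat_Y,
\]
with summands in perverse degrees $-1,0,1$, and $H^1(X)=H^1(Y)\oplus H^1(F)$. The first
summand of $K$ has no nonzero map to the others, and Lemma \ref{idem}(b) recovers the
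fact that $H^1(Y)$ is a SHS.

On the other hand, the maps from the second summand to the first are all the linear
maps $H^1(F,\rat)\to H^1(Y,\rat)$. The graph of any of them is the image of
$\IH^1_0(X)=H^1(F)$ under some splitting of $K$, and in general it is not a SHS.
Condition (\ref{g2}), with $i=0$ and $s=1$, selects the splitting
\[
g_\eta(b)=b-\frac1d\,f^*f_*(\eta\cup b),\qquad b\in H^1(F),
\]
where $d$ is the degree of $\eta$ on the fibers and $f_*$ is the Gysin map. This is
visibly a map of PHS.

\section{Applications}

\subsection{The refined decompositions}

The question raised in \cite[\S1.2]{aspects} also concerns the decomposition by supports
and the Lefschetz decompositions. The same lemma covers them.

\begin{cor}
Let $\pH{k}(K)=S\oplus S'$, where $S$ and $S'$ have no simple constituent in common; for
example, $S$ may be the sum of the simple summands with a given support. In each
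degree, $\HH(S[-k])$ is a SHS of $V_k$, and $g_\eta$ embeds it as a SHS of $\IH(X)$.
\end{cor}
\pf Choose a splitting of $K$ and put $M:={}^p\tau_{\leq k-1}K\oplus S[-k]$. By
(\ref{vanish}), $M$ has no nonzero map to its complement
$S'[-k]\oplus{}^p\tau_{\geq k+1}K$. By Proposition \ref{hodge}(c) and Lemma \ref{idem}(b),
$\HH(M)$ is $\theta_X$-stable. Hence so is its image $\HH(S[-k])$ in $V_k$. The last
assertion follows from Theorem \ref{main}.
\fine

The spaces $e^j\Prim_i$ are SHS because $e$ commutes with $\theta_X$. If $Y$ is projective
and $L$ is the pull-back of an ample line bundle, then $L$ acts on each $V_k$ and
commutes with $\theta_X$ by Proposition \ref{hodge}(b). The summands of the
$(\eta,L)$-decomposition of \cite{htam} are formed from kernels and images of powers of
$e$ and $L$, so they are SHS too. By Theorem \ref{main}, $g_\eta$ embeds all these spaces,
and their intersections, as SHS of $\IH(X)$.

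\end{document}
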